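\documentclass[11pt]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\emph{(\roman*)}}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbf H}
\newcommand\KK{\mathbf K}
\newcommand\En{\mathcal E}
\newcommand\Cas{\mathsf C}
\newcommand\gl{\mathfrak{gl}}
\newcommand\spl{\mathfrak{sl}}
\newcommand\hw{\mathrm{hw}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Tensor products of highest weight representations of $U(\infty)$]
{Tensor Products of Unitary Highest Weight Representations of $U(\infty)$}
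\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every sequence of integers $\lambda$ defines an irreducible unitary highest
weight representation $\HH(\lambda)$ of $U(\infty)=\varinjlim U(n)$. We
determine, for arbitrary weights, when a Hilbert tensor product
$\HH=\HH(\lambda^1)\otimes\cdots\otimes\HH(\lambda^k)$ is a direct sum of
highest weight representations. The criterion is the convergence of an
explicit series indexed by the inversions of the weights. When it holds, we
compute all multiplicities in terms of Littlewood--Richardson coefficients.
When it fails, $\HH$ has no highest weight subrepresentation at all. For
bounded weights we decompose $\HH$ into irreducibles in both cases. For
unbounded weights we show that $\HH$ can have a summand of type III.
\end{abstract}

\maketitle

\section{Introduction}

A tensor product of irreducible representations of the compact group $U(n)$ is
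a direct sum of highest weight representations, and the Littlewood--Richardson
rule counts the summands. The group $U(\infty)=\varinjlim U(n)$ also has
irreducible unitary highest weight representations $\HH(\lambda)$, one for each
sequence of integers $\lambda$ up to finite permutations
\cite{SV,Neeb,HN}. However, they form only a small part of its unitary dual.

The problem we solve in this paper is to decide when a Hilbert tensor product
of such representations is again a sum of highest weight representations, and
to find the multiplicities. The weights may be unbounded, and they need not be
dominant for a common Borel subalgebra.

For finitely supported weights the answer belongs to the theory of tame
representations of Kirillov and Olshanski \cite{Kirillov,Olshanski}; see Howe
and Ton-That \cite{HT} for the multiplicities. Tensor powers of a Fock
representation are accessible through Olshanski's form of Howe duality
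\cite{Olshanski}, and for nonincreasing sequences the algebraic tensor product
is already semisimple. We know of no earlier criterion or multiplicity formula
for general weights.

More is known about the underlying $\gl(\infty)$-modules. Their tensor
products were described by Penkov and Styrkas for tensor modules \cite{PS}, by
Serganova for a Fock module and its dual \cite{Serganova}, and by Penkov and
Zadunaisky for an arbitrary integrable highest weight module and a wide class
of weight multiplicity-free modules \cite{PZ}. Completion changes the picture.
Let $\lambda_i=i$ or $\lambda_i=i^2$, and tensor with the defining
representation. In both cases the algebraic tensor product is indecomposable
and has no simple submodule \cite[Theorem B]{PZ}. We will see that its
completion contains no highest weight representation in the first case, and is
a direct sum of them in the second.

Our main result for two factors is as follows. Call $\{i,j\}$ an inversion if
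$\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ have strictly opposite signs. Then
$\HH(\lambda)\otimes\HH(\mu)$ is a sum of highest weight representations
exactly when
\[
 \sum_{\text{inversions }\{i,j\}}
 \frac{\min(|\lambda_i-\lambda_j|,|\mu_i-\mu_j|)}
      {\max(|\lambda_i-\lambda_j|,|\mu_i-\mu_j|)}<\infty
\]
after a suitable finite permutation of the entries of $\lambda$. The
multiplicities are then suprema of Littlewood--Richardson coefficients,
subject to a selection rule with no finite-dimensional counterpart. The same
series decides whether the theorem of Kumar and Mathieu
\cite{Kumar,Mathieu} on Parthasarathy--Ranga Rao--Varadarajan components holds
for $U(\infty)$.

For the proofs we follow the isotypic components of a vector along an
exhaustion of $U(\infty)$, using the branching rule to see how they can move.
This technique is used for algebraic tensor products in
\cite[Sections 4 and 5]{PZ}. In a Hilbert space each move has a probability,
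as in \cite{SV}, and we bound these probabilities with Casimir operators. This
leads to a notion of energy for weight vectors, and we show that a vector of
finite energy generates a sum of highest weight representations. To see that no
finite-dimensional multiplicity is lost in the limit, we adjoin $n$ copies of
one index. A lost vector would force a certain defect to grow linearly in $n$,
while the energy estimate makes it grow sublinearly.

Section 2 collects background, and Section 3 contains the statements and some
examples. Section 4 proves the estimates for compact groups, and Section 5
passes to the limit. The theorems are proved in Section 6.

One case remains only partly understood. When the weights are unbounded and the
criterion fails, we prove that there is no highest weight summand, but we do
not describe the tensor product further. Theorem D shows that any such
description must go beyond type I.

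\section{Notation and Background}

\subsection{The group $U(\infty)$}
Let $\II$ be a countably infinite set. For $X\subset\II$ let $G_X$ be the group
of unitary $X\times X$ matrices which differ from the identity in finitely many
entries, and put $G=G_\II$. Let $W$ be the group of finitely supported
permutations of $\II$. All representations are unitary, and continuous on $G_X$
for finite $X$. Sums and tensor products are taken in the Hilbert sense.

Weights are characters of the diagonal torus, that is, elements of $\ZZ^\II$.
We write $\theta_X$ for the restriction of $\theta$ to $X$, and
$\varepsilon_A$ for the indicator function of $A\subset\II$. The root lattice
$\Lambda$ consists of the finitely supported weights with sum zero. A vector is
\emph{algebraic} if it generates a finite-dimensional $G_X$-module for every
finite $X$. The matrix units $E_{ij}\in\gl(\infty)$ act on algebraic vectors,
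with $E_{ij}^*=E_{ji}$. Tensoring with a power of the determinant adds a
constant to all weights. We call this a \emph{twist}.

\subsection{Highest weight representations}
For finite $X$, let $L_X(\lambda)$ be the irreducible $G_X$-module whose highest
weight is the decreasing rearrangement of $\lambda_X$. It has a unit vector
$v_\lambda$ of weight $\lambda_X$. Matching these vectors embeds $L_X(\lambda)$
in $L_{X'}(\lambda)$ for $X\subset X'$, and $\HH(\lambda)$ is the completion of
the union. It is irreducible, and $\HH(\lambda)\cong\HH(\mu)$ if and only if
$\mu\in W\lambda$; see \cite{Neeb} and \cite[Section 4]{HN}. For a
representation $\KK$ of $G$, let $\KK_\hw$ be the closed sum of all its highest
weight subrepresentations.

A vector $\xi$ of weight $\theta$ is \emph{$Y$-extremal} if it lies in the
$L_X(\theta)$-isotypic component for every finite $X\subset Y$. In that case
$E_{ij}\xi=0$ for all distinct $i,j\in Y$ with $\theta_i\ge\theta_j$. For
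$Y=\II$ we say \emph{extremal}. A nonzero extremal vector of weight $\theta$
generates a copy of $\HH(\theta)$, and the multiplicity of $\HH(\theta)$ is the
dimension of the space of such vectors.

We denote by $\Pi_Y$ the orthogonal projection of a weight space onto its
$Y$-extremal vectors. It is a decreasing limit of isotypic projections. Hence
it preserves closed invariant subspaces and commutes with intertwiners.

\subsection{The functions $F_t$}
Put $x_+=\max(x,0)$. For $\sigma-\theta\in\Lambda$ and $t\in\ZZ$ set
\[
 F_t(\sigma,\theta)=\sum_i\big((\sigma_i-t)_+-(\theta_i-t)_+\big).
\]
We use the same notation for two finite multisets of the same size and sum. We
have $F_t(\sigma,\theta)=F_{-t}(-\sigma,-\theta)$, and this number is zero for
large $|t|$. It is zero for all $t$ exactly when $\sigma$ is a permutation of
$\theta$, as one sees by taking second differences in $t$. If $\theta$ is a
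weight of $L_X(\sigma)$ or of $\HH(\sigma)$, then $F_t(\sigma,\theta)\ge0$ by
convexity.

\subsection{Three classical facts}\label{ss:classical}
Let $X$ have $n$ elements.

\smallskip\noindent\emph{Branching} \cite{Zhelobenko}. If the irreducible
$U(n+1)$-module of highest weight $(y_0,\dots,y_n)$ contains the $U(n)$-module
of highest weight $(x_1,\dots,x_n)$, then $y_{r-1}\ge x_r\ge y_r$ for all $r$.

\smallskip\noindent\emph{The Casimir operator} \cite{Zhelobenko}. The element
$\Cas_X=\sum_{i,j\in X}E_{ij}E_{ji}$ acts on the module of highest weight
$(x_1,\dots,x_n)$ by $\sum_r x_r(x_r+n+1-2r)$.

\smallskip\noindent\emph{Mixed tensors} \cite[Section 1]{Koike}. Let
$T_X^{a,b}=(\CC^X)^{\otimes a}\otimes((\CC^X)^*)^{\otimes b}$. Every constituent
$L_X(\tau)$ of $T_X^{a,b}$ has $\sum_i(\tau_i)_+\le a$. The traceless tensors,
those killed by all contractions, form the sum of the isotypic components with
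$\sum_i(\tau_i)_+=a$. Every $L_X(\tau)$ occurs there for
$a=\sum_i(\tau_i)_+$ and $b=\sum_i(-\tau_i)_+$. This holds for every $n$.

\section{Main statements}

Fix $\lambda^1,\dots,\lambda^k\in\ZZ^\II$ and put
\[
 \HH=\bigotimes_r\HH(\lambda^r),\qquad
 M_X=\bigotimes_r L_X(\lambda^r),\qquad
 \Omega=\bigotimes_r v_{\lambda^r},\qquad
 \nu=\sum_r\lambda^r .
\]
The spaces $M_X$, for finite $X$, have dense union in $\HH$.

\subsection{Inversions and balanced weights}
For $p,p'\in\ZZ^k$ let
\[
 a(p,p')=\sum_r(p_r-p'_r)_+,\qquad m(p,p')=\min\big(a(p,p'),a(p',p)\big).
\]
Thus $m(p,p')=0$ exactly when $p$ and $p'$ are comparable in the coordinatewise
order. Put $p_i=(\lambda^1_i,\dots,\lambda^k_i)$, $a_{ij}=a(p_i,p_j)$ and
$m_{ij}=m(p_i,p_j)$. Note that $a_{ij}-a_{ji}=\nu_i-\nu_j$.

\begin{defn}
A pair $\{i,j\}$ is an \emph{inversion} if $m_{ij}>0$. We set
$q_{ij}=m_{ij}/\max(a_{ij},a_{ji})$ for an inversion, $q_{ij}=0$ otherwise, and
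\[
 Q=Q(\lambda^1,\dots,\lambda^k)=\sum_{\{i,j\}\subset\II}q_{ij}.
\]
\end{defn}

\begin{defn}
Let $\Gamma$ be the set of values that $\nu$ takes infinitely often. A weight
$\kappa$ is \emph{balanced} if $\kappa-\nu\in\Lambda$ and $F_c(\kappa,\nu)=0$
for all $c\in\Gamma$. For such $\kappa$ we put
\[
 N^\kappa=\sup_X\,[M_X:L_X(\kappa)]\in\ZZ_{\ge0}\cup\{\infty\},
\]
where $X$ runs over the finite sets containing the support of $\kappa-\nu$.
\end{defn}

The numbers $[M_X:L_X(\kappa)]$ are the classical $k$-fold
Littlewood--Richardson coefficients.

\subsection{The statements}

\begin{thm*}[\textbf A]
The following conditions are equivalent.
\begin{enumerate}
\item $\HH$ contains a highest weight representation.
\item $\HH$ is a direct sum of highest weight representations.
\item $Q(w_1\lambda^1,\dots,w_k\lambda^k)<\infty$ for some
$w_1,\dots,w_k\in W$.
\end{enumerate}
\end{thm*}

Replacing $\lambda^r$ by $w_r\lambda^r$ does not change $\HH$. So the next
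theorem covers every case in which these conditions hold.

\begin{thm*}[\textbf B]
Suppose $Q<\infty$. The multiplicity of $\HH(\kappa)$ in $\HH$ is $N^\kappa$ if
$\kappa$ is balanced, and is zero otherwise.
\end{thm*}

\begin{cor*}[\textbf B]
The subrepresentation generated by $\Omega$ contains $\HH(\nu)$ if and only if
$Q<\infty$.
\end{cor*}

We turn to bounded weights. These are the weights for which $\HH(\lambda)$
extends to the trace class unitary group \cite{Neeb}. After a twist we may
assume $\lambda^r\ge0$. Then $\lambda^r$ is the sum of the indicator functions
of the sets
\[
 A(r,c)=\{i\mid\lambda^r_i\ge c\},\qquad 1\le c\le\max\lambda^r .
\]
Let $S$ be the set of classes of all these sets modulo finite sets. For $s\in S$
let $\lambda^{r,s}$ be the sum of the $\varepsilon_{A(r,c)}$ over those $c$ with
$A(r,c)\in s$. For the family $(\lambda^{1,s},\dots,\lambda^{k,s})$, the points
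$p_i$ lie in a box and almost all of them are its least or greatest element. So
this family has finitely many inversions, and Theorem B gives the multiplicity
$N_s^\kappa$ of $\HH(\kappa)$ in $\bigotimes_r\HH(\lambda^{r,s})$.

\begin{thm*}[\textbf C]
If the weights $\lambda^r$ are bounded and nonnegative, then
\[
 \HH\cong\bigoplus_{(\kappa^s)\in(\ZZ^\II/W)^S}
 \Big(\prod_{s\in S}N_s^{\kappa^s}\Big)\ \bigotimes_{s\in S}\HH(\kappa^s).
\]
The representations $\bigotimes_s\HH(\kappa^s)$ which occur are irreducible and
pairwise inequivalent.
\end{thm*}

\begin{thm*}[\textbf D]
Let $\II=\ZZ_{\ge0}\times\{1,0,-1\}$, $\lambda_{(n,u)}=3n+u$ and
$\mu_{(n,u)}=3n-u$. Then $\HH(\lambda)\otimes\HH(\mu)$ has a nonzero
subrepresentation of type~III.
\end{thm*}

\subsection{Examples}

\subsubsection{A common Borel subalgebra}
If all $\lambda^r$ are nonincreasing for one linear order on $\II$, then $Q=0$
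and Theorem B applies. For $\lambda^1=\varepsilon_i$ and
$\lambda^2=-\varepsilon_j$ we have $\Gamma=\{0\}$, and the weight $0$ is not
balanced. This recovers the irreducibility of the conjugation action on
Hilbert--Schmidt operators.

\subsubsection{A unitary Pieri rule}
The representation $\HH(\lambda)\otimes\ell^2(\II)$ is a sum of highest weight
representations if and only if
\[
 \sum_{j:\ \lambda_j>\lambda_i}\frac1{\lambda_j-\lambda_i}<\infty
\]
for some $i$. It is then the sum of the $\HH(\lambda+\varepsilon_i)$, one for
each value $\lambda_i$ for which this series converges.

\subsubsection{A Fock representation in general position}
Let $\II=\ZZ_{>0}$, let $\lambda_i=\lfloor i^\alpha\rfloor$ with $\alpha\ge1$,
and let $A$ be the set of even numbers. Then $Q(\lambda,\varepsilon_A)$ is
comparable to $\sum_j j^{1-\alpha}\log j$, even after finitely many indices are
removed. So $\HH(\lambda)\otimes\HH(\varepsilon_A)$ is a sum of highest weight
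representations for $\alpha>2$, and contains none for $\alpha\le2$.

\subsubsection{Two Fock representations}
If $A\triangle B$ is infinite, then
$\HH(\varepsilon_A)\otimes\HH(\varepsilon_B)$ is irreducible by Theorem C. By
Theorem A it is a highest weight representation exactly when $A\setminus B$ or
$B\setminus A$ is finite.

\section{Defects and energy}

In this section $\xi$ is a unit vector of weight $\theta$ in an arbitrary
representation of $G$.

\subsection{Defects}
For finite $X$, the squared norms of the $G_X$-isotypic components of $\xi$ form
a probability distribution. Let $\tau^X$ be the corresponding random highest
weight, viewed as a multiset. We write $\cup$ for the union of multisets. The
isotypic projections of two nested or disjoint sets commute. So the $\tau^X$
have a joint distribution for any countable family of finite sets which are
pairwise nested or disjoint. We write $\PP$ and $\EE$ for probability and
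expectation.

\begin{defn}
The \emph{defects} of $\xi$ are the random nonnegative integers
$D^X_t=F_t(\tau^X,\theta_X)$.
\end{defn}

Item (i) of the next lemma is a form of \cite[Lemma 4.2]{PZ}.

\begin{lem}\label{lem:step}
Let $X$ be finite, $z\notin X$, $X'=X\cup\{z\}$ and $s=\theta_z$. Put
$\Delta_t=D_t^{X'}-D_t^X$.
\begin{enumerate}
\item Almost surely $\Delta_t\ge0$ for all $t$.
\item Almost surely, if $\Delta_s=0$ then $\Delta_t=0$ for all $t$.
\item If $\xi$ is algebraic, then $(|s-t|+1)\,\EE\Delta_t$ is at most
$\sum_{i\in X}\|E_{zi}\xi\|^2$ when $s\ge t$, and at most
$\sum_{i\in X}\|E_{iz}\xi\|^2$ when $s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau^X=(x_1\ge\dots\ge x_n)$ and $\tau^{X'}=(y_0\ge\dots\ge y_n)$. These
sequences interlace, and $y_0-s=\sum_r(x_r-y_r)$. Consider the sets of integers
\[
 U=(s,y_0],\qquad V=\bigsqcup_{r=1}^n\,(y_r,x_r].
\]
They have the same size, and $U$ consists of the largest integers not exceeding
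$y_0$. Hence the increasing bijection $V\to U$ decreases no element. Since
\[
 \Delta_t=\#\{c\in U\mid c>t\}-\#\{c\in V\mid c>t\},
\]
item (i) follows. For $t\le s$ this formula reads
$\Delta_t=\#\{c\in V\mid c\le t\}$. So $\Delta_s=0$ forces $V=U$, which gives
(ii).

Let $R=\sum_{i\in X}E_{iz}E_{zi}$. On vectors of weight $\theta$ we have
$\Cas_{X'}-\Cas_X=2R+s^2+ns-\sum_{i\in X}\theta_i$. Substituting the Casimir
eigenvalues, we find that $R$ acts on the component of type $(x,y)$ by
\[
 \frac{y_0^2-s^2}2-\sum_{r=1}^n\frac{x_r^2-y_r^2}2+\sum_{r=1}^n r(x_r-y_r)
 \ \ge\ \sum_{c\in U}c-\sum_{c\in V}c .
\]
If $t\le s$, the bijection $V\to U$ raises each $c\le t$ by at least $s+1-t$. So
this eigenvalue is at least $(s-t+1)\Delta_t$. Its expectation is
$\ip{R\xi}\xi=\sum_i\|E_{zi}\xi\|^2$, which proves (iii) for $s\ge t$. The case
$s\le t$ follows by passing to the dual representation.
\end{proof}

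\begin{lem}\label{lem:glue}
Let $X=X^+\sqcup X^-$ be finite, with $\theta\ge t$ on $X^+$ and $\theta\le t$
on $X^-$. Almost surely, $D^X_t=0$ implies $\tau^X=\tau^{X^+}\cup\tau^{X^-}$. If
$\theta$ equals $t$ on all of $X$, it implies $\tau^X=\theta_X$.
\end{lem}

\begin{proof}
Let $(\sigma,\sigma^+,\sigma^-)$ be a value of
$(\tau^X,\tau^{X^+},\tau^{X^-})$ of positive probability, with
$F_t(\sigma,\theta_X)=0$. Then $L_X(\sigma)$ contains
$L=L_{X^+}(\sigma^+)\otimes L_{X^-}(\sigma^-)$. Every weight $\omega$ of
$L_X(\sigma)$ satisfies
\[
 \sum_{i\in X^+}(\omega_i-t)\le\sum_{i\in X}(\sigma_i-t)_+
 =\sum_{i\in X^+}(\theta_i-t),
\]
and equality holds for the weights of $L$. Hence $E_{ij}L=0$ for $i\in X^+$ and
$j\in X^-$. The highest weight vector of $L$ is therefore a highest weight
vector for $G_X$, so $\sigma=\sigma^+\cup\sigma^-$.

In the last case, the entries of $\sigma$ are at most $t$ and have mean $t$.
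\end{proof}

\subsection{Energy}
In this subsection and the next, $\xi$ is algebraic. For $i\ne j$ put
\[
 e_{ij}=\min\big(\|E_{ij}\xi\|^2,\|E_{ji}\xi\|^2\big).
\]
Since $\|E_{ji}\xi\|^2-\|E_{ij}\xi\|^2=\theta_i-\theta_j$, we have
$e_{ij}=\|E_{ij}\xi\|^2$ whenever $\theta_i\ge\theta_j$.

\begin{defn}
The \emph{energy} of $\xi$ on $Y\subset\II$ is
\[
 \En_Y(\xi)=\sum_{\{i,j\}\subset Y}\frac{e_{ij}}{1+|\theta_i-\theta_j|}.
\]
\end{defn}

We also need the sums
\[
 b_t(Y)=\sum_{\{i,j\}\subset Y}
 \frac{e_{ij}}{1+\max(|\theta_i-t|,|\theta_j-t|)}.
\]
Each term of $b_t(Y)$ is at most twice the corresponding term of $\En_Y(\xi)$.

\begin{lem}\label{lem:cut}
Let $X$ be finite, $R\ge0$ and $X_0=\{i\in X\mid|\theta_i-t|<R\}$. Then
\[
 \EE\big(D_t^X-D_t^{X_0}\big)\le b_t(X)-b_t(X_0).
\]
In particular $\PP(D^X_t>0)\le\EE D_t^X\le b_t(X)$.
\end{lem}

\begin{proof}
Adjoin the elements $z$ of $X\setminus X_0$ in order of increasing
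$|\theta_z-t|$. If $\theta_z\ge t$, then $\theta_z\ge\theta_i$ for all earlier
$i$, so $\|E_{zi}\xi\|^2=e_{iz}$. The case $\theta_z\le t$ is symmetric. Now sum
the inequalities of Lemma \ref{lem:step}(iii). The last assertion is the case
$R=0$.
\end{proof}

\subsection{A Poincar\'e inequality}
Choose intervals $J_0\subset J_1\subset\cdots$ in $\ZZ$ with $\#J_n=2^n$, such
that $J_n$ is alternately the lower and the upper half of $J_{n+1}$. Their union
is $\ZZ$. Call the translates of $J_n$ by multiples of $2^n$ \emph{dyadic}. Any
two dyadic intervals are nested or disjoint.

For a dyadic interval $J$, let $t(J)$ be the least element of its upper half, or
its only element if $\#J=1$. Put $X_J=\{i\in X\mid\theta_i\in J\}$ and
$\beta(J)=b_{t(J)}(\II_J)$.

\begin{lem}\label{lem:dyadic}
We have $\sum_J\beta(J)\le16\,\En_\II(\xi)$.
\end{lem}

\begin{proof}
Fix $\{i,j\}$ and put $\ell=1+|\theta_i-\theta_j|$. The dyadic intervals
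containing $\theta_i$ and $\theta_j$ form a chain $J^0\subset J^1\subset\cdots$
with $\#J^p\ge2^p\ell$. Let
\[
 d_p=1+\max\big(|\theta_i-t(J^p)|,|\theta_j-t(J^p)|\big)\ge\ell/2 .
\]
We must show that $\sum_p1/d_p\le16/\ell$.

For $p<p'$ the interval $J^p$ lies in one half of $J^{p'}$. Hence
\[
 d_p+d_{p'}\ge2+|t(J^p)-t(J^{p'})|\ge\#J^p/2\ge2^{p-1}\ell .
\]
If $d_p$ and $d_{p'}$ are both less than $2^r\ell$, it follows that $p\le r+1$.
So at most $r+3$ indices $p$ have $d_p<2^r\ell$. Therefore
$\sum_p1/d_p\le\sum_{r\ge0}(r+3)/(2^{r-1}\ell)=16/\ell$.
\end{proof}

\begin{prop}\label{prop:poincare}
Let $X$ be finite, and let $K$ be a dyadic interval or the empty set. Then
\[
 \PP\big(\tau^X\ne\tau^{X_K}\cup\theta_{X\setminus X_K}\big)
 \le\sum_{J\not\subset K}\beta(J).
\]
Moreover, $1-\|\Pi_Y\xi\|^2\le16\,\En_Y(\xi)$ for every $Y\subset\II$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cut}, outside an event of the stated probability we have
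$D^{X_J}_{t(J)}=0$ for all $J\not\subset K$. Start with a dyadic interval
containing $K$ and $\theta(X)$. Split it into halves repeatedly, until only $K$
and singletons outside $K$ remain. Applying Lemma \ref{lem:glue} at each split
and to each of these singletons proves the first assertion.

For the second, apply the first to $G_Y$ with $K=\emptyset$, use Lemma
\ref{lem:dyadic}, and let $X$ exhaust $Y$.
\end{proof}

The second inequality has the shape of H\"ormander's $L^2$-estimate
\cite{Hormander} for a line bundle on a flag manifold. We will also need the
first, localized, form.

\subsection{Fixed vectors}

\begin{lem}\label{lem:fixed}
Let $B$ and $Z$ be disjoint finite sets, let $z\in Z$, and let $d$ be an
integer. Suppose that $G_Z$ fixes $\xi$, and that almost surely
$D_0^{B\cup Z}=D_0^{B\cup Z\setminus\{z\}}=d$. Then almost surely $D_0^B=d$.
\end{lem}

\begin{proof}
Decomposing under $G_{B\cup Z}$, we may assume that $\xi$ lies in an irreducible
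module $L_{B\cup Z}(\sigma)$. The weight $\theta$ vanishes on $Z$, so
$a:=\sum_i(\sigma_i)_+$ equals $d+\sum_{i\in B}(\theta_i)_+$. Realize
$L_{B\cup Z}(\sigma)$ by traceless tensors in $T^{a,b}_{B\cup Z}$.

Write $\xi=\sum_j\xi_j$, where $\xi_j$ involves the basis tensors in which $z$
occurs $j$ times among the first $a$ indices. Since $\theta_z=0$, it also occurs
$j$ times among the last $b$. This decomposition is compatible with
$G_{B\cup Z\setminus\{z\}}$, and $\xi_j$ lies in a sum of copies of
$T^{a-j,b-j}_{B\cup Z\setminus\{z\}}$. By hypothesis, every type $\tau$ of $\xi$
under this group has $\sum_i(\tau_i)_+=a$. Hence $\xi_j=0$ for $j>0$.

So the index $z$ does not occur in $\xi$. As $\xi$ is fixed by the permutations
of $Z$, no index of $Z$ occurs. Thus $\xi$ is a traceless tensor in $T_B^{a,b}$,
and all its $G_B$-types $\tau$ have $\sum_i(\tau_i)_+=a$.
\end{proof}

\section{Exhaustions of tensor products}

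\subsection{Vectors of finite energy}
The two results of this subsection hold for any countable index set.

\begin{prop}\label{prop:finite-energy}
Let $\xi$ be an algebraic unit vector of weight $\theta$ in a representation
$\KK$, with $\En_\II(\xi)<\infty$. Then $\xi\in\KK_\hw$. If $\xi_\sigma$ denotes
its $\HH(\sigma)$-isotypic component, then
\[
 \sum_{\sigma\bmod W}\|\xi_\sigma\|^2F_t(\sigma,\theta)=\sup_X\EE D_t^X .
\]
\end{prop}

\begin{proof}
Fix an exhaustion $X_1\subset X_2\subset\cdots$ of $\II$ by finite sets. By
Lemmas \ref{lem:step} and \ref{lem:cut}, the defects $D_t^{X_n}$ increase to a
limit $D_t$ of finite expectation. We claim that almost surely $D_t=0$ for all
large $|t|$.

Given $\epsilon>0$, use Lemma \ref{lem:dyadic} to choose a dyadic interval $K$
with $\sum_{J\not\subset K}\beta(J)<\epsilon$. By dominated convergence, there
are integers $t^-<\min K$ and $t^+>\max K$ with $b_{t^\pm}(\II_K)<\epsilon$. Let
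$X=X_n$. By Proposition \ref{prop:poincare} and Lemma \ref{lem:cut}, with
probability at least $1-3\epsilon$ we have
\[
 D_t^X=D_t^{X_K}\ \text{ for all }t,\qquad D^{X_K}_{t^-}=D^{X_K}_{t^+}=0 .
\]
The second condition says that all entries of $\tau^{X_K}$ lie in $[t^-,t^+]$.
So $D_t^X=0$ for all $t$ outside this interval. The bound is uniform in $n$, and
the claim follows.

Thus $\sum_tD_t<\infty$ almost surely, and the function $t\mapsto D_t^{X_n}$ is
eventually independent of $n$. This means that for some $\sigma\in\theta+\Lambda$
we have $\tau^{X_n}=\sigma_{X_n}$ for all large $n$. There are countably many
such paths $(\tau^{X_n})_n$, so $\xi$ is the orthogonal sum of its components
along them.

Fix one such path. Choose $n_0$ such that $\sigma=\theta$ outside $X_{n_0}$ and
$\tau^{X_n}=\sigma_{X_n}$ for $n\ge n_0$. The component of $\xi$ lies in the
space of vectors which have weight $\theta$ outside $X_{n_0}$ and have type
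$L_{X_n}(\sigma)$ for all $n\ge n_0$. This space is an isotypic
$G_{X_{n_0}}$-module. It is therefore generated by its vectors of weight
$\sigma$, and these are extremal. So the component is $\HH(\sigma)$-isotypic.
Along this path $D_t=F_t(\sigma,\theta)$, and the formula follows by monotone
convergence.
\end{proof}

\begin{lem}\label{lem:inside}
For a unit vector of weight $\theta$ in a multiple of $\HH(\sigma)$, almost
surely $D_t^X\le F_t(\sigma,\theta)$. The probability of equality tends to $1$
as $X$ exhausts $\II$.
\end{lem}

\begin{proof}
The vector is a limit of unit vectors of weight $\theta$ in multiples of the
spaces $L_{X'}(\sigma)$. For these, $\tau^X=\sigma_X$ whenever $X\supset X'$.
Now use Lemma \ref{lem:step}(i).
\end{proof}

\subsection{Computations in the tensor product}
We return to $\HH$. For $h\in\ZZ^k$, $c=\sum_rh_r$, and any weight $\omega$ of
$M_X$, we have
\begin{equation}\label{eq:bound}
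 F_c(\omega,\nu)\le\sum_{i\in X}m(p_i,h).
\end{equation}
Indeed, write $\omega=\sum_r\omega^r$ with $\omega^r$ a weight of
$L_X(\lambda^r)$. Summing over $i\in X$,
\[
 \sum_i(\omega_i-c)_+\le\sum_{r,i}(\omega^r_i-h_r)_+
 \le\sum_ia(p_i,h)=\sum_i\big((\nu_i-c)_++m(p_i,h)\big).
\]

\begin{lem}\label{lem:norms}
Let $\xi\in M_X$ be a unit vector.
\begin{enumerate}
\item For distinct $i,j\notin X$ we have $E_{ji}E_{ij}\xi=a_{ji}\xi+\zeta_{ij}$,
with $\|\zeta_{ij}\|^2=a_{ij}a_{ji}$.
\item For $z\notin X$ put $A_z=\sum_{i\in X}a_{iz}$ and
$B_z=\sum_{i\in X}a_{zi}$. Then
\[
 \sum_{i\in X}E_{iz}E_{zi}\xi=A_z\xi+\zeta_z,\qquad
 \sum_{i\in X}E_{zi}E_{iz}\xi=B_z\xi+\zeta_z,
\]
with $\|\zeta_z\|^2\le(\#X)^2A_zB_z$.
\end{enumerate}
The vectors $\zeta$ attached to different sets $\{i,j\}$ or $\{z\}$ are
orthogonal to each other and to $M_X$.
\end{lem}

\begin{proof}
Let $E^r_{ij}$ denote the action on the $r$-th factor. For $i\neq j$ we have
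$E_{ji}E_{ij}v_\lambda=(\lambda_j-\lambda_i)_+v_\lambda$. In (i), the operator
$E_{ji}^rE_{ij}^r$ commutes with $G_X$, so it acts on $L_X(\lambda^r)$ by
$(\lambda_j^r-\lambda_i^r)_+$. Likewise $\sum_iE^r_{iz}E^r_{zi}$ and
$\sum_iE^r_{zi}E^r_{iz}$ act on $L_X(\lambda^r)$ by
\[
 A^r=\sum_{i\in X}(\lambda^r_i-\lambda^r_z)_+,\qquad
 B^r=\sum_{i\in X}(\lambda^r_z-\lambda^r_i)_+ .
\]
Summing over $r$ gives the stated multiples of $\xi$.

The remaining terms are
\[
 \zeta_{ij}=\sum_{r\ne r'}E^{r'}_{ji}E^r_{ij}\xi,\qquad
 \zeta_z=\sum_{r\ne r'}\sum_{i\in X}E^{r'}_{iz}E^r_{zi}\xi .
\]
The weights of the torus of $G^k$ outside $X$ give all the orthogonality
statements. They also show that the terms with different $(r,r')$ are
orthogonal. In $\zeta_{ij}$ such a term has squared norm
$(\lambda^r_j-\lambda^r_i)_+(\lambda^{r'}_i-\lambda^{r'}_j)_+$. In $\zeta_z$ it
has norm at most $\#X\,(A^rB^{r'})^{1/2}$.
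\end{proof}

\subsection{A dense set of vectors of finite energy}
For the rest of this section we assume $Q<\infty$.

\begin{lem}\label{lem:heavy}
For $c\in\Gamma$, the point $p_i$ is the same for all $i\in\nu^{-1}(c)$, and it
is comparable with every $p_j$. Consequently $F_c(\omega,\nu)\le0$ for every
weight $\omega$ of $\HH$. Moreover
$\sum_{\{i,j\}}m_{ij}/(1+|\nu_i-\nu_j|)<\infty$.
\end{lem}

\begin{proof}
If $\nu_i=\nu_j$ and $p_i\ne p_j$, then $q_{ij}=1$. There are only finitely many
such pairs, so $p_i$ is constant on the infinite set $\nu^{-1}(c)$. A point $p_j$
incomparable with it would contribute infinitely many equal positive terms to
$Q$. The assertion on weights now follows from \eqref{eq:bound}.

Finally, $q_{ij}=m_{ij}/(m_{ij}+|\nu_i-\nu_j|)$ for an inversion. All but
finitely many inversions have $q_{ij}\le1/2$, and for these
$m_{ij}/|\nu_i-\nu_j|\le2q_{ij}$.
\end{proof}

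Let $\kappa$ be balanced and equal to $\nu$ outside the finite set $X$. Denote by
$M_X^\kappa$ the space of $X$-extremal vectors of weight $\kappa$ in $M_X$. Its
dimension is $[M_X:L_X(\kappa)]$. Let $M_X^\circ$ be the $G_X$-module generated
by all these spaces.

\begin{lem}\label{lem:dense}
The union of the spaces $M_X^\circ$ spans a dense subspace of $\HH$.
\end{lem}

\begin{proof}
Let $\xi\in M_X$ be a unit weight vector. For $X'\supset X$ and $c\in\Gamma$ put
$\Phi_c^{X'}=F_c(\tau^{X'},\nu_{X'})$. This integer is nonpositive by Lemma
\ref{lem:heavy}, and it increases with $X'$ by Lemma \ref{lem:step}. For all but
finitely many $c$ it vanishes identically already for $X'=X$. So it suffices to
show that $\sup_{X'}\EE\Phi_c^{X'}=0$ for each fixed $c\in\Gamma$. The distance
from $\xi$ to $M^\circ_{X'}$ then tends to zero.

After twisting the factors, we may assume that $c=0$ and that $p_z=0$ for
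$z\in\nu^{-1}(0)$. Let $X'$ consist of $X$ and $n$ further elements of
$\nu^{-1}(0)$. For such an element $z$ we have $a_{iz}+a_{zi}=|\nu_i|$. Hence
Lemma \ref{lem:norms} gives
\[
 \ip{\Cas_{X'}\xi}\xi=\ip{\Cas_X\xi}\xi+n\sum_{i\in X}|\nu_i| .
\]
On the other hand, the absolute values of the entries of $\tau^{X'}$ sum to
$\sum_{i\in X}|\nu_i|+2\Phi_0^{X'}$, which is bounded independently of $n$. So
$\tau^{X'}$ has boundedly many nonzero entries, and its Casimir eigenvalue is
\[
 n\Big(\sum_{i\in X}|\nu_i|+2\Phi_0^{X'}\Big)+O(1).
\]
Comparing the two expressions gives $\EE\Phi_0^{X'}=O(1/n)$.
\end{proof}

\begin{lem}\label{lem:energy}
Every unit vector $\xi\in M_X^\kappa$ has finite energy on $\II$.
\end{lem}

\begin{proof}
For $i,j\in X$ we have $e_{ij}=0$. For $i,j\notin X$ we have $e_{ij}=m_{ij}$ by
Lemma \ref{lem:norms}(i), and these pairs contribute a finite sum by Lemma
\ref{lem:heavy}. It remains to treat $i\in X$ and $z\notin X$.

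Suppose $|\nu_z|$ exceeds all $|\kappa_i|$ and $|\nu_i|$ with $i\in X$. Then
$\sum_{i\in X}e_{iz}=\sum_{i\in X}m_{iz}$ by Lemma \ref{lem:norms}(ii). The
denominators $1+|\kappa_i-\nu_z|$ and $1+|\nu_j-\nu_z|$, for $i,j\in X$, have
bounded ratios. So these $z$ contribute a finite sum.

Suppose $c=\nu_z\in\Gamma$. If $\kappa_i\ge c$, then
$\omega=\kappa+\varepsilon_i-\varepsilon_z$ has $F_c(\omega,\nu)=1$, because
$\kappa$ is balanced. So $\omega$ is not a weight of $\HH$, and $e_{iz}=0$. If
$\kappa_i\le c$, the same holds with $\omega=\kappa+\varepsilon_z-\varepsilon_i$.

Only finitely many $z$ remain.
\end{proof}

\subsection{Nonvanishing in the limit}

\begin{prop}\label{prop:injective}
The projection $\Pi_\II$ is injective on $M_X^\kappa$.
\end{prop}

\begin{proof}
Let $\xi\in M_X^\kappa$ be a unit vector. Its energy is finite, and pairs inside
$X$ contribute nothing. So there is a cofinite set $Y\supset X$ with
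$\En_Y(\xi)<1/16$. Proposition \ref{prop:poincare} gives $\Pi_Y\xi\ne0$. It
therefore suffices to prove the following: if $Y\supset X$ is cofinite,
$z\notin Y$ and $\eta:=\Pi_Y\xi\ne0$, then $\Pi_{Y\cup\{z\}}\xi\ne0$.

After twisting the factors we may assume $p_z=0$. Let
$Z_n=\{z_1,\dots,z_n\}$, where $z_1=z$ and the other indices are new, and put
$Y_n=Y\sqcup Z_n$. Extend $\lambda^r$, $\nu$ and $\kappa$ by zero to the new
indices. Let $\HH_n$ be the corresponding tensor product for $G_{Y_n}$, so that
$\xi,\eta\in\HH_1\subset\HH_2\subset\cdots$.

The group $G_{Z_n}$ fixes $\xi$ and $\eta$. Hence for $\xi$ we have
$e_{iz_l}=e_{iz}$ when $i\in Y$, and $e_{z_lz_{l'}}=0$. So $\xi$ has finite
energy on $Y_n$. By Proposition \ref{prop:finite-energy}, both $\xi$ and $\eta$
lie in $(\HH_n)_\hw$. Define
\[
 d_n=\min\{F_0(\sigma,\kappa)\mid
 \sigma\in\ZZ^{Y_n},\ \eta_\sigma\ne0\}\in\ZZ_{\ge0}.
\]

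\smallskip\noindent\emph{Step 1: $d_n=o(n)$.}
In this step the defects are those of $\xi$. Let $R>0$ exceed $|\kappa_i|$ for
all $i\in X$. Take a finite set $X'$ with $X\cup Z_n\subset X'\subset Y_n$, and
put $X_0=\{i\in X'\mid|\kappa_i|<R\}$. By Lemma \ref{lem:cut},
\[
 \EE\big(D_0^{X'}-D_0^{X_0}\big)\le2\En_Y(\xi)+n\epsilon_R,\qquad
 \epsilon_R=\sum_{i\in Y,\ |\kappa_i|\ge R}\frac{e_{iz}}{1+|\kappa_i|}.
\]
Since $\xi\in M_{X_0}$, inequality \eqref{eq:bound} with $h=0$ gives
\[
 D_0^{X_0}\le F_0(\nu,\kappa)+\sum_{i\in Y,\ |\kappa_i|<R}m_{iz}.
\]
The last sum is finite, because $m_{iz}=0$ whenever $\nu_i\in\Gamma$. So
$\EE D_0^{X'}\le C_R+n\epsilon_R$, with $C_R$ independent of $n$ and $X'$.

We have $\eta_\sigma=\Pi_Y\xi_\sigma$. Proposition \ref{prop:finite-energy} now
gives
\[
 d_n\|\eta\|^2\le\sum_\sigma\|\xi_\sigma\|^2F_0(\sigma,\kappa)
 \le C_R+n\epsilon_R .
\]
As $\epsilon_R\to0$ when $R\to\infty$, we get $d_n=o(n)$.

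\smallskip\noindent\emph{Step 2: reduction to a finite set.}
By Step 1 the integers $d_n$ are not strictly increasing. Fix $n\ge1$ with
$d:=d_{n+1}\le d_n$. Choose $\sigma\in\ZZ^{Y_{n+1}}$ attaining $d_{n+1}$, and an
intertwiner $\HH_{n+1}\to\HH(\sigma)$ which maps $\eta$ to a unit vector $x$.
Then $x$ has weight $\kappa$, is $Y$-extremal, and is fixed by $G_{Z_{n+1}}$.
From now on the defects are those of $x$.

Let $c\in\Gamma$. The new indices carry the point $p_z$, so Lemma
\ref{lem:heavy} and \eqref{eq:bound} give $F_c(\sigma,\nu)\le0$. Since $\kappa$
is balanced and is a weight of $\HH(\sigma)$, it follows that
$F_c(\sigma,\kappa)=0$. Hence the set
\[
 B=\{y\in Y\mid F_{\kappa_y}(\sigma,\kappa)>0\}
\]
is finite. For $y\in Y\setminus B$, all defects $D_{\kappa_y}$ vanish by Lemma
\ref{lem:inside}. By Lemma \ref{lem:step}(ii), adjoining such a $y$ to a finite
set changes no defect.

\smallskip\noindent\emph{Step 3: conclusion.}
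By Step 2 and Lemma \ref{lem:inside}, almost surely $D_0^{B\cup Z_{n+1}}=d$.
Under $G_{Y_n}$ the vector $\eta$, and hence $x$, lies in a sum of
representations $\HH(\tau)$ with $F_0(\tau,\kappa)\ge d_n$. So the same argument
gives $D_0^{B\cup Z_n}\ge d_n\ge d$ almost surely. By monotonicity,
$D_0^{B\cup Z_n}=d$.

Lemma \ref{lem:fixed} now shows that $D_0^B=d$. But $x$ is $Y$-extremal, so
$d=0$. By Lemma \ref{lem:inside}, $D_0^{B'\cup\{z\}}=0$ for every finite
$B'\subset Y$. Since $\kappa_z=0$, Lemma \ref{lem:step}(ii) shows that $x$ is
$(Y\cup\{z\})$-extremal. Therefore
$\Pi_{Y\cup\{z\}}\xi=\Pi_{Y\cup\{z\}}\eta\ne0$.
\end{proof}

\section{Proofs of the main theorems}

We no longer assume $Q<\infty$.

\subsection{Necessary conditions}

\begin{lem}\label{lem:necessary}
Let $\eta\in\HH$ be an extremal vector whose projection to $M_X$ is nonzero.
\begin{enumerate}
\item $\sum_{\{i,j\}\subset\II\setminus X}q_{ij}<\infty$.
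\item For every $i\in\II$ there is $R$ such that
$\sum_{z:\,|\nu_z|>R}q_{iz}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $\eta$ so that its projection $\xi$ to $M_X$ is a unit vector. Then
$\ip\eta\xi=1$, and the weight $\kappa$ of $\eta$ equals $\nu$ outside $X$.

Let $\{i,j\}\subset\II\setminus X$ be an inversion with $\nu_i\ge\nu_j$. Then
$E_{ij}\eta=0$, so $\eta$ is orthogonal to $E_{ji}E_{ij}\xi$. By Lemma
\ref{lem:norms}(i),
\[
 |\ip\eta{\zeta_{ij}}|^2/\|\zeta_{ij}\|^2=a_{ji}/a_{ij}=q_{ij}.
\]
Bessel's inequality gives (i).

For (ii), we may enlarge $X$ so that $i\in X$. If $\nu_z$ is large, then
$E_{zj}\eta=0$ for all $j\in X$. So $|\ip\eta{\zeta_z}|=A_z$ by Lemma
\ref{lem:norms}(ii). By Bessel's inequality, the sum of $A_z/B_z$ over these $z$
is at most $(\#X)^2\|\eta\|^2$.

For $j\in X$ the differences $a_{zj}-a_{zi}$ are bounded independently of $z$,
while $a_{zi}\ge\nu_z-\nu_i$. So for large $\nu_z$ we have
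$B_z\le2\,\#X\,a_{zi}$, and
\[
 q_{iz}=a_{iz}/a_{zi}\le2\,\#X\,A_z/B_z .
\]
Large negative values of $\nu_z$ are treated symmetrically.
\end{proof}

\subsection{Independence of factors}
The next proof uses weak limits of the operators of a representation, a device
familiar from Olshanski's work \cite{Olshanski}.

\begin{lem}\label{lem:independent}
Let $(A_s)_{s\in S}$ be finitely many subsets of $\II$ with pairwise infinite
symmetric differences. For each $s$, let $\KK^s$ be a finite tensor product of
representations $\HH(\omega)$, where each $\omega$ satisfies
$0\le\omega\le n_\omega$ and equals $n_\omega\varepsilon_{A_s}$ outside a finite
set. Then $G$ and $G^S$ have the same commutant on $\bigotimes_s\KK^s$.
\end{lem}

\begin{proof}
Let $T$ commute with $G$, and let $M$ be the union of the spaces $M_X$ for this
tensor product. The elements $u\in\gl(\infty)^S$ such that
\[
 \ip{Tu\xi}\eta=\ip{T\xi}{u^*\eta}\qquad\text{for all }\xi,\eta\in M
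\]
form a Lie subalgebra $\mathfrak a$ containing the diagonal. For
$u\in\gl(\infty)$ and $S'\subset S$, let $u^{S'}$ denote $u$ acting on the
$\KK^s$ with $s\in S'$ only.

Take two distinct elements of $S$. There is an infinite set $Z$ which is
contained in or disjoint from each $A_s$, such that
$S_0=\{s\mid Z\cap A_s=\emptyset\}$ contains exactly one of the two. Let
$\xi\in M_X$ and $i,j\in X$, and let $z\in Z\setminus X$ tend to infinity.

On a factor $L_X(\omega)$ with $s\in S_0$, eventually $\omega_z=0$. Then $E_{iz}$
and $E_{zz}$ act by zero, so $E_{iz}E_{zj}$ acts as $E_{ij}$. On any other
factor, eventually $\omega_z=n_\omega$, and $E_{zj}$ acts by zero. The terms of
$E_{iz}E_{zj}\xi$ which involve two different factors are bounded, and they are
orthogonal for different $z$. Hence $E_{iz}E_{zj}\xi\to E_{ij}^{S_0}\xi$ weakly.
Passing to the limit in
$\ip{TE_{iz}E_{zj}\xi}\eta=\ip{T\xi}{E_{jz}E_{zi}\eta}$ gives
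$E_{ij}^{S_0}\in\mathfrak a$.

So the sets $S'$ with $u^{S'}\in\mathfrak a$ for all $u\in\spl(\infty)$ separate
the points of $S$. They are closed under complements. They are closed under
intersections because $\spl(\infty)$ is perfect. Hence they include all
singletons, and $E_{ii}^{\{s\}}-E_{zz}^{\{s\}}\in\mathfrak a$. For
$\xi,\eta\in M_X$ and $z\notin X$, the operator $E_{zz}^{\{s\}}$ acts on both
vectors by the same real scalar. Therefore $E_{ii}^{\{s\}}\in\mathfrak a$, and
$\mathfrak a=\gl(\infty)^S$.

It follows that the compression of $T$ to each $M_X$ commutes with $G_X^S$. Hence
$T$ commutes with $G^S$.
\end{proof}

\subsection{Proofs of Theorems A to D}

\begin{proof}[Proof of Theorem A]
Assume (iii). We may suppose $Q<\infty$. By Lemma \ref{lem:energy} and
Proposition \ref{prop:finite-energy}, every $M_X^\circ$ lies in $\HH_\hw$. Lemma
\ref{lem:dense} gives (ii). Clearly (ii) implies (i).

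Assume (i). Then the conclusions of Lemma \ref{lem:necessary} hold, with a
suitable $X$, for every family $(w_1\lambda^1,\dots,w_k\lambda^k)$. Call
$h\in\ZZ^k$ \emph{heavy} if $p_i=h$ for infinitely many $i$. This notion does not
depend on the $w_r$.

By Lemma \ref{lem:necessary}(i), heavy points are comparable with each other and
with every $p_i$, $i\notin X$. Also $q_{ij}=1$ when $\nu_i=\nu_j$ and
$p_i\ne p_j$. So each set $\nu^{-1}(c)$ contains only finitely many $i$ for which
$p_i$ is not heavy.

Let $N$ be the number of pairs $(i,h)$ with $h$ heavy and incomparable with
$p_i$. In such a pair $i\in X$, and the coordinate sum of $h$ is bounded by Lemma
\ref{lem:necessary}(ii). Distinct heavy points have distinct sums, so $N$ is
finite.

Suppose $N>0$. Take such a pair $(i,h)$, and choose $j$ with $p_j=h$. Apply the
transposition $(i\,j)$ to each $\lambda^r$ with $\lambda^r_i<\lambda^r_j$. This
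replaces $p_i$ and $p_j$ by the coordinatewise maximum $p_i\vee h$ and minimum
$p_i\wedge h$. Both are comparable with $h$. A heavy point $h'\ge h$ is
comparable with $p_i\wedge h$, and it is comparable with $p_i\vee h$ whenever it
is comparable with $p_i$. The case $h'\le h$ is symmetric. So $N$ has decreased.

After finitely many steps we reach $N=0$. Then for each $i$ and $R$, only finitely
many $z$ with $|\nu_z|\le R$ have $q_{iz}\ne0$. Together with both items of Lemma
\ref{lem:necessary}, this gives $Q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\HH^\kappa$ be the space of extremal vectors of weight $\kappa$. The
projection $P_X$ onto $M_X$ commutes with $G_X$ and with the torus. So it maps
$\HH^\kappa$ to $X$-extremal vectors of weight $\kappa$.

If $\HH^\kappa\ne0$, then by Lemma \ref{lem:dense} it is not orthogonal to some
$M_X^\circ$. Then $\kappa=\nu$ outside $X$, and $L_X(\kappa)$ occurs in
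$M_X^\circ$. So $\kappa$ is balanced.

Now let $\kappa$ be balanced. For large $X$, the map $P_X$ embeds any given
finite-dimensional subspace of $\HH^\kappa$ in $M_X^\kappa$. Hence
$\dim\HH^\kappa\le N^\kappa$. Proposition \ref{prop:injective} gives the opposite
inequality.
\end{proof}

\begin{proof}[Proof of Corollary B]
The weight space of weight $\nu$ in $\HH(\nu)$ is $\CC v_\nu$. So the
subrepresentation generated by $\Omega$ contains $\HH(\nu)$ exactly when
$\Pi_\II\Omega\ne0$. Apply Proposition \ref{prop:injective} and Lemma
\ref{lem:necessary}(i) with $X=\emptyset$, so that $M_X=\CC\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For fixed $r$, the representation $\bigotimes_s\HH(\lambda^{r,s})$ is irreducible
by Lemma \ref{lem:independent}. Each $\lambda^{r,s}$ is a nondecreasing function
of $\lambda^r$, so the vector $\bigotimes_sv_{\lambda^{r,s}}$ is extremal of
weight $\lambda^r$. Hence $\bigotimes_s\HH(\lambda^{r,s})\cong\HH(\lambda^r)$.

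It follows that $\HH\cong\bigotimes_s\KK^s$ with
$\KK^s=\bigotimes_r\HH(\lambda^{r,s})$. By Theorems A and B, the stated formula is
the decomposition of this space into pairwise inequivalent irreducible
representations of $G^S$. By Lemma \ref{lem:independent}, they remain irreducible
and pairwise inequivalent under $G$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $T_n=\{n\}\times\{1,0,-1\}$. Let $\KK\subset\HH$ be generated from $\Omega$ by
the groups $G_{T_n}\times G_{T_n}$. It is the infinite tensor product of the
spaces $M_{T_n}$ along the vectors $\Omega_n=v_\lambda\otimes v_\mu$.

The entries of $\lambda$ and $\mu$ on $T_{n+1}$ exceed those on $T_n$. Hence $\KK$
is the sum of the weight spaces of $\HH$ whose weights have the same sum as $\nu$
on every $T_n$. So the projection $P$ onto $\KK$ belongs to the von Neumann
algebra $\mathcal M$ generated by $G$.

Let $\mathcal A_n$ be the algebra generated by $G_{T_n}$ on $M_{T_n}$, and let
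$X=T_0\cup\dots\cup T_N$. The space $\KK\cap M_X$ is killed by the nilradical of a
parabolic subalgebra with Levi factor $\bigoplus_{n\le N}\gl(T_n)$. By the
Poincar\'e--Birkhoff--Witt theorem, the compression of any $g\in G_X$ to this space
lies in $\bigotimes_{n\le N}\mathcal A_n$. Both $g$ and $P$ commute with
$G_{T_n}\times G_{T_n}$ for $n>N$. Therefore
$P\mathcal MP=\bigotimes_n\mathcal A_n$, and its commutant on $\KK$ is
$\bigotimes_n(\mathcal A_n',\Omega_n)$.

Up to a twist, $M_{T_n}=\spl(3)\otimes\spl(3)$ with the trace inner product, and
$\Omega_n=E_{13}\otimes E_{31}$. The adjoint representation occurs twice and four
other constituents occur once. So
$\mathcal A_n'\cong\CC^4\oplus\operatorname{Mat}_2(\CC)$.

The two copies of the adjoint representation are detected by the commutator and
by the traceless part of the anticommutator. These two maps have squared norms $6$
and $10/3$. They send $\Omega_n$ to the orthogonal vectors
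$\operatorname{diag}(1,0,-1)$ and $\frac13\operatorname{diag}(1,-2,1)$. So the
state defined by $\Omega_n$ has density $\operatorname{diag}(1/3,1/5)$ on the
block $\operatorname{Mat}_2(\CC)$.

Decompose $\bigotimes_n(\mathcal A_n',\Omega_n)$ over the tensor product of the
centres. The blocks are chosen independently, and $\operatorname{Mat}_2(\CC)$ has
probability $8/15$. So almost surely it occurs infinitely often. Almost every fibre
is therefore the Powers factor with parameter $3/5$, which has type III
\cite{Powers}. Hence $P\mathcal MP$ has type III, and so does the
subrepresentation generated by $\KK$.
\end{proof}

\end{document}
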